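\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Thr}{\mbox{\sc Threshold}}
\newcommand{\Ldr}{\mbox{\sc Leader}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Infinite-Armed Bandit Problems with an Unknown Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infinite-armed Bernoulli bandit, in which the failure probabilities of the arms are independent draws from a prior and the goal is to make few failures in $T$ plays. The known near-optimal policies assume that the prior has a power-law tail, and they are tuned to that tail. It has been open whether a single policy can be near-optimal for all priors.

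We give a deterministic policy that knows nothing about the prior, and whose number of failures is stochastically dominated by twice the number of failures of any other policy. This holds for every prior and every horizon, with no additive term. In particular the policy is a $2$-approximation to the Bayes optimum. The factor $2$ in the domination is best possible. We also obtain the factor $16/5$ without knowledge of the horizon, and the factor $4$ in expectation for an arbitrary finite set of arms in random order. The main tool is a lower bound on the entire distribution of the number of failures of an arbitrary policy.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is about repeated choice among more alternatives than can ever be tried. The standard model is the infinite-armed Bernoulli bandit, studied by Herschkorn, Pek\"oz and Ross~\cite{HPR} for an infinite horizon and by Berry, Chen, Zame, Heath and Shepp~\cite{BCZHS} for a finite one. Each arm has an unknown failure probability drawn from a common prior. At each step the agent either returns to an old arm or tries a new one. For the uniform prior, Berry et al.\ showed that about $\sqrt{2T}$ failures are unavoidable in $T$ steps. Bonald and Prouti\`ere~\cite{BP} matched this bound and extended it to priors with a power-law tail.

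These policies use the prior to decide when an arm is good enough to keep. The relevant part of the prior is its extreme tail, which describes arms so rare that the agent will meet only a few of them. That part cannot be estimated accurately from the agent's own plays. Chan and Hu~\cite{CH} proposed a policy that sets its target from the data, but they analyze an idealized version of it, in which the mean of an arm is revealed at its first failure, and only for power-law priors. Aziz, Jamieson and Aslam~\cite[Section 1.2]{AJA} pointed out that no policy was known to adapt to a general unknown prior with near-optimal cumulative regret. We settle this question for the objective of Berry et al., the number of failures.

\subsection{Problem Statement and Motivating Examples}
There are arms $1,2,\ldots$, with failure probabilities $q_1,q_2,\ldots$ drawn independently from a distribution $\D$ on $[0,1]$. We assume nothing about $\D$. Given these probabilities, a play of arm $i$ fails with probability $q_i$, independently of the past. A {\bf policy} chooses one arm per step, using the outcomes seen so far and possibly private randomness. Let $L^{\pi}$ be the number of failures of policy $\pi$ in $T$ steps, and let $\OPT=\inf_\pi \E[L^\pi]$. The policy in this infimum may depend on $\D$ and $T$. We want a {\bf prior-free} policy, one that does not depend on $\D$, which is competitive for every $\D$.

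When $0$ is in the support of $\D$, the quantity $\E[L^\pi]$ is the regret studied in \cite{BCZHS,BP,CH}. Two settings illustrate the problem.

\medskip\noindent
{\bf 1. Generated Candidates:} A system can produce any number of programs or configurations for a recurring task. Each request is served by one candidate, and each failure is seen by a user. The frequency of very reliable candidates is unknown and need not follow a power law.

\medskip\noindent
{\bf 2. Choosing a Supplier:} A buyer places repeated orders in a large market of suppliers who initially look alike. A buyer who can tolerate only a fixed number of defaults cares about a tail probability of $L^\pi$ more than about its mean.

\subsection{Our Results and Techniques}
Write $X\preceq X'$ if $\Pr[X>y]\le \Pr[X'>y]$ for all real $y$. A bound $L\preceq cL^\pi$ compares the means, the higher moments and all the quantiles at once. Our results are the following.

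\begin{itemize}
\item In Section~\ref{sec:dom} we prove the {\em Domination Theorem}. Let $F_i$ be the number of failures that arm $i$ would make if it were played at every step, with the arms coupled monotonically. Then $\min_i\,(i-1+F_i)\preceq L^\pi$ for every policy $\pi$. The theorem needs only that the arms are exchangeable.

\item In Section~\ref{sec:main} we give a deterministic prior-free policy with $L\preceq 2L^\pi$ for every prior, every horizon and every policy $\pi$ (Theorem~\ref{thm:main}). Hence $\E[L]\le 2\,\OPT$. To our knowledge, no constant factor valid for all priors was known, even in expectation and as $T\to\infty$. No prior-free policy, randomized or not, achieves domination with a factor below $2$ (Theorem~\ref{thm:tight}).

\item In Section~\ref{sec:any} we remove the knowledge of $T$. The policy plays the empirically best arm and admits one new arm for every two failures. It satisfies $L\preceq \frac{16}{5}L^\pi$ at all horizons simultaneously (Theorem~\ref{thm:any}).
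\end{itemize}

Appendix~\ref{app:finite} treats $K$ arms with arbitrary fixed means. There we obtain a $4$-approximation to the best policy that knows the means up to a permutation. Appendix~\ref{app:example} treats bounded losses and power-law priors. We do not determine two of the constants. The best factor for expectations alone lies between $1.47$ and $2$, and the best factor for domination with an unknown horizon lies between $2$ and $16/5$.

The factor $2$ comes from the fact that one quantity governs both sides. Let $a_j=\E[\min(1,F_1/j)]$. By a ballot inequality, the empirical failure rate of an arm stays below $j/T$ throughout the horizon with probability at least $1-a_j$. One such arm among the first $j$ holds our policy to at most $2(j-1)$ failures, so the policy exceeds this number with probability at most $a_j^j$. On the other side, the Domination Theorem and a calculation with order statistics show that every policy exceeds $j-1$ failures with probability at least $a_j^j$.

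\subsection{Other Related Work}
The closest work is that of Chan and Hu~\cite{CH}. The target $j/T$ after $j$ arms, which we use in Section~\ref{sec:main}, is the target of their idealized policy. For power-law priors they show that the idealized policy has an asymptotic ratio between $1$ and $2$, depending on the exponent. Wang, Audibert and Munos~\cite{WAM} handle bounded rewards for a known exponent, up to logarithmic factors. One of the policies in \cite{HPR} is prior-free, but its guarantee concerns only the long-run average reward. Bayati, Hamidi, Johari and Khosravi~\cite{BHJK} analyze the greedy policy on a subsample of the arms, under regularity conditions on the prior. They use the event that the sample mean of a good arm never crosses a threshold, and so do we. If regret is instead measured against an unknown best mean, de Heide, Cheshire, M\'enard and Carpentier~\cite{HCMC} show that one cannot adapt to the proportion of optimal arms. Our bounds are on the number of failures and do not conflict with theirs.

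Multiplicative guarantees are known when the priors are part of the input. Guha, Munagala and P\'al~\cite{GMP} give a $2$-approximation for the finite-horizon reward. Sellke and Valiant~\cite{SV}, proving a conjecture of Guha and Munagala~\cite{GM}, show that Thompson sampling is $2$-competitive for the expected number of plays of suboptimal arms. These results allow a different prior for each arm, and their objectives differ from ours.

\section{Preliminaries}
\label{sec:prelim}
The outcomes can be generated in two ways. Both give every policy the same distribution of histories, so we may use one for lower bounds and the other for upper bounds.

\medskip\noindent
{\bf Outcomes Attached to Steps.} Let $U_1,\ldots,U_T$ be independent and uniform on $[0,1]$, and independent of the arms. A play of arm $i$ at step $t$ fails if and only if $U_t<q_i$. Define
\[
F_i=|\{t\le T: U_t<q_i\}| \qquad\mbox{and}\qquad Z=\min_i\,(i-1+F_i).
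\]
Note that $Z\le F_1\le T$.

\medskip\noindent
{\bf Outcomes Attached to Arms.} Given $q_i$, the outcomes of arm $i$ are i.i.d.\ no matter when its plays are made. We can therefore draw them in advance and account for each arm by its number of plays, as in \cite{GMP}. Let $f_i(n)$ be the number of failures among the first $n$ outcomes of arm $i$. The sequences $f_i(\cdot)$ are i.i.d.\ across arms, and $f_i(T)$ has the same distribution as $F_1$. During a run, $n_i$ denotes the number of plays of arm $i$ so far, and $f_i=f_i(n_i)$.

\begin{definition}
For an integer $m\ge1$ let $a_m=\E[\min(1,F_1/m)]$. Let $Y$ be a random variable on $\{0,\ldots,T\}$ with $\Pr[Y\ge j]=a_j^j$ for $1\le j\le T$.
\end{definition}

Such a variable exists because $1\ge a_1\ge a_2\ge\cdots$.

\section{The Domination Theorem}
\label{sec:dom}
The variable $Z$ is the cost to an observer who knows all the $F_i$, pays one failure for each arm that he skips, and then plays a single arm at all $T$ steps. A policy has options that this observer lacks. It can spend part of the horizon on mediocre arms while it explores, and it can leave an arm before the arm fails. We show that these options do not help. The comparison holds in distribution, although it can fail on individual sample paths.

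\begin{theorem}[The Domination Theorem]
\label{thm:dom}
Suppose that there are $K$ arms and that $(q_1,\ldots,q_K)$ is exchangeable. Then $Z\preceq L^\pi$ for every policy $\pi$. The same holds for infinitely many i.i.d.\ arms.
\end{theorem}

\begin{proof}
With infinitely many i.i.d.\ arms, we may relabel the arms so that $\pi$ uses only the first $T$. Arms beyond the first $T$ do not affect $Z$. So it suffices to treat finite $K$.

Condition on $U_1,\ldots,U_T$, on the multiset of the $q_i$, and on the private randomness of $\pi$. Let $r_t$ be the rank of $U_t$ in increasing order. We are left with the following finite game. The ranks $r_1,\ldots,r_T$ are a fixed permutation of $1,\ldots,T$. The {\em values} $F_1,\ldots,F_K$ are a uniformly random arrangement of a fixed multiset from $\{0,\ldots,T\}$. A play of arm $i$ at step $t$ fails if and only if $F_i\ge r_t$. We prove that in every such game, every deterministic policy satisfies
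\begin{equation}
\label{eq:game}
\Pr[L^\pi\ge j]\ \ge\ \Pr[Z\ge j].
\end{equation}
We use induction on $j$. The cases $j=0$ and $j>T$ are trivial, so let $1\le j\le T$. Let $k$ be the number of zeros in the multiset, and let $c=K-k$.

Suppose first that $k=0$. Then the step of rank $1$ is a failure whichever arm is played. Delete this step, and subtract $1$ from all values and from all other ranks. Both $L^\pi$ and $Z$ decrease by exactly $1$, so (\ref{eq:game}) follows from the case $j-1$.

Now suppose that $k\ge1$. One of the first $c+1$ arms has value zero, so $Z\le c$ and we may assume $j\le c$. Define the {\em reduced game} to have the same ranks and only the $c$ nonzero values, and let $Z'$ be the variable $Z$ of that game. Let
\[
p=\frac{c(c-1)\cdots(c-j+1)}{K(K-1)\cdots(K-j+1)}
\]
be the probability that $j$ specified arms all have nonzero values. The event $Z\ge j$ says that $F_i\ge j+1-i$ for all $i\le j$, and this forces the first $j$ values to be nonzero. Hence
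\begin{equation}
\label{eq:reduce}
\Pr[Z\ge j]=p\,\Pr[Z'\ge j].
\end{equation}

\begin{claim}
\label{clm:sim}
There is a deterministic policy $\pi'$ for the reduced game with $\Pr[L^\pi\ge j]\ge p\,\Pr[L^{\pi'}\ge j]$.
\end{claim}

\begin{proof}
The policy $\pi'$ simulates $\pi$ until the $j$-th failure, and plays arbitrarily afterwards. We refer to the $K$ arms of $\pi$ as {\em labels}. A label is {\em clean} if no failure has been recorded for it. The {\em cap} $b_i$ of label $i$ is the smallest rank at which a success has been recorded for it, or $T+1$ if there is none. Thus a value is consistent with the record of a clean label $i$ exactly when it is less than $b_i$.

The policy $\pi'$ keeps its $c$ arms assigned to $c$ distinct labels. The other $k$ labels are {\em spare}. It starts from any fixed assignment and maintains two invariants:
\begin{itemize}
\item[(a)] Every spare label is clean, and its cap is at least the cap of every clean assigned label.
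\item[(b)] The value of every arm is consistent with the record of the label it is assigned to.
\end{itemize}

Suppose that $\pi$ requests label $i$ at a step of rank $r$. If $i$ is assigned, then $\pi'$ plays the arm of $i$ and records the outcome for $i$. This preserves both invariants.

If $i$ is spare, let $h$ be the clean assigned label with the largest cap, with ties broken by index. It exists because fewer than $j\le c$ failures have occurred. By (a) and (b), the arm of $h$ has value less than $b_h\le b_i$. There are two cases.
\begin{itemize}
\item If $r\ge b_h$, then $\pi'$ plays the arm of $h$, which is certain to succeed, and records a success for $i$. The cap of $i$ remains at least $b_h$, so the invariants hold.
\item If $r<b_h$, then $\pi'$ reassigns the arm of $h$ to $i$, which makes $h$ spare. It plays this arm and records the outcome for $i$. Invariant (b) holds because $b_h\le b_i$. Label $i$ is now either not clean or has cap $r<b_h$, so (a) holds by the choice of $h$.
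\end{itemize}
In every case the outcome reported to $\pi$ is the outcome that $\pi'$ obtained.

Fix a sequence $\omega$ of outcomes that ends with its $j$-th failure and that $\pi'$ produces with positive probability. It determines the records of all labels, the final assignment, and the final set $S$ of spare labels. In the original game, let $C$ be the event that the values of all $K$ labels are consistent with these records. This is exactly the event that $\pi$ produces $\omega$. For a set $S'$ of $k$ labels, let $P(S')$ be the probability of $C$ given that the zeros are placed on $S'$.

By (b), and because the labels in $S$ are clean,
\[
\Pr[\pi'\mbox{ produces }\omega]\le P(S).
\]
Next, $P(S')\ge P(S)$ for every set $S'$ of $k$ clean labels. To see this, fix a matching between $S\setminus S'$ and $S'\setminus S$, and exchange the values of matched labels. This is a bijection from the arrangements with zeros on $S$ to those with zeros on $S'$. It preserves consistency: a zero is consistent with any clean label, and by (a) every nonzero value that moves goes to a clean label whose cap is at least as large.

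At most $j$ labels are not clean, so with probability at least $p$ all the zeros are placed on clean labels. Therefore
\[
\Pr[\pi\mbox{ produces }\omega]=\Pr[C]\ \ge\ p\,P(S)\ \ge\ p\,\Pr[\pi'\mbox{ produces }\omega].
\]
Summing over $\omega$ proves the claim.
\end{proof}

The reduced game has no zeros, so the case $k=0$ gives $\Pr[L^{\pi'}\ge j]\ge\Pr[Z'\ge j]$. Together with Claim~\ref{clm:sim} and (\ref{eq:reduce}), this proves (\ref{eq:game}). Averaging over the conditioning proves the theorem.
\end{proof}

\subsection{Independent Arms}
For i.i.d.\ arms the bound can be expressed in terms of a single arm.

\begin{lemma}
\label{lem:order}
For infinitely many i.i.d.\ arms, $Y\preceq Z$. Hence $Y\preceq L^\pi$ for every policy $\pi$.
\end{lemma}

\begin{proof}
Let $u_1<\cdots<u_T$ be the order statistics of $U_1,\ldots,U_T$, and let $u_{T+1}=1$. Put $G(u)=\Pr[q_1>u]$ and $g(v)=\frac1v\int_0^vG(u)\,du$. Fix $1\le j\le T$. We have $F_i\ge r$ if and only if $q_i>u_r$. Since the arms are independent,
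\[
\Pr[Z\ge j]=\E\Big[\prod_{r=1}^jG(u_r)\Big],
\qquad\mbox{while}\qquad
a_j=\frac1j\sum_{r=1}^j\Pr[F_1\ge r]=\E\Big[\frac1j\sum_{r=1}^jG(u_r)\Big].
\]
Given $u_{j+1}$, the points $u_1,\ldots,u_j$ are the order statistics of $j$ independent uniform points of $[0,u_{j+1}]$. The product and the sum above are symmetric in these points. So the first expectation is $\E[g(u_{j+1})^j]$ and the second is $\E[g(u_{j+1})]$. Jensen's inequality gives $\Pr[Z\ge j]\ge a_j^j$. The last assertion follows from Theorem~\ref{thm:dom}.
\end{proof}

\section{Bandits with an Unknown Prior}
\label{sec:main}
The policy is shown in Figure~\ref{fig:thr}. Its only input is $T$.

\begin{figure}[htbp]
\centerline{\framebox{\small
\begin{minipage}{5.8in}
{\bf Policy \Thr:} Start at level $j=1$. An arm $i\le j$ is {\em live} if $n_i=0$ or $f_i<jn_i/T$. At each step:
\begin{enumerate}
\item If no arm is live, increase $j$ by $1$. (The new arm $j$ is live, and old arms may become live again.)
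\item Play the live arm of lowest index.
\end{enumerate}
\end{minipage}}}
\caption{\label{fig:thr} The policy for a known horizon.}
\end{figure}

\begin{theorem}
\label{thm:main}
For every prior $\D$, every horizon $T$ and every policy $\pi$, the number $L$ of failures of \Thr\ satisfies $L\preceq 2Y\preceq 2L^\pi$. In particular, $\E[L]\le2\,\OPT$.
\end{theorem}

We first bound the probability that an arm stays live for the whole horizon (Step 1). We then show that one such arm limits the failures of all the others (Step 2). Section~\ref{sec:tight} shows that the constant cannot be improved.

\subsection{Step 1: Safe Arms}
\begin{definition}
Arm $i$ is {\em $m$-safe} if $f_i(n)<mn/T$ for all $1\le n\le T$.
\end{definition}

The next lemma is the inequality form of the classical ballot theorem; see \cite{Takacs}.

\begin{lemma}
\label{lem:ballot}
For every integer $m\ge1$, an arm is $m$-safe with probability at least $1-a_m$.
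\end{lemma}

\begin{proof}
The outcomes of the arm are exchangeable. So, given $f_i(n),\ldots,f_i(T)$, the $n$-th outcome is a failure with probability $f_i(n)/n$. For $n\ge2$, the conditional mean of $f_i(n-1)/(n-1)$ is therefore $f_i(n)/n$. Thus $f_i(n)/n$ is a nonnegative martingale as $n$ decreases from $T$ to $1$. By Doob's maximal inequality,
\[
\Pr\Big[\max_{1\le n\le T}\frac{f_i(n)}{n}\ge\frac mT\ \Big|\ f_i(T)\Big]\ \le\ \min\Big(1,\frac{f_i(T)}m\Big).
\]
The right side has expectation $a_m$.
\end{proof}

\subsection{Step 2: Counting the Failures}
\begin{lemma}
\label{lem:count}
If one of the arms $1,\ldots,j$ is $j$-safe, then \Thr\ makes at most $2(j-1)$ failures.
\end{lemma}

\begin{proof}
Let $i\le j$ be $j$-safe. At level $j$ this arm is always live, so the level never exceeds $j$ and only the arms $1,\ldots,j$ are played. Consider the counts at the end of the run.

Every arm $h\le j$ satisfies $f_h<jn_h/T+1$. This is clear if $n_h\le1$. Otherwise $h$ was live just before its last play, at a level of at most $j$, and that play added at most one failure. The safe arm satisfies $f_i\le jn_i/T$, strictly if it was played.

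Add the inequality for $i$ to the inequalities for the $j-1$ other arms. Some arm was played, so at least one of them is strict. Since $\sum_h n_h=T$, we get $L<j+(j-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The arms are independent, so Lemmas~\ref{lem:ballot} and~\ref{lem:count} give $\Pr[L>2(j-1)]\le a_j^j$ for $1\le j\le T$. For $j>T$ the left side is zero. Hence $\Pr[L>2k]\le\Pr[Y>k]$ for all integers $k\ge0$. As $Y$ is integer valued, this implies $L\preceq2Y$. Lemma~\ref{lem:order} completes the proof.
\end{proof}

\subsection{Tightness of the Factor}
\label{sec:tight}
A prior-free policy that has found a decent arm cannot tell whether a few perfect arms exist. The proof below weighs the cost of looking for them against the risk of missing them.

\begin{theorem}
\label{thm:tight}
Fix $c<2$. For all sufficiently large $T$ and every policy $A$, possibly randomized and depending on $T$:
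\begin{itemize}
\item[(i)] there are a prior and a policy $\pi$ for which $L^A\preceq cL^\pi$ is false;
\item[(ii)] there is a prior for which $\E[L^A]>1.47\,\OPT$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider any sequence of horizons $T\to\infty$, with one policy $A$ for each. Let $x=T^{1/3}$, $w=x^{-1/2}$ and $m=\lceil x^{5/4}\rceil$. We write $o_P(x)$ for a term that tends to $0$ in probability after division by $x$.

\medskip\noindent
{\bf The priors.} Under $\D_0$, an arm has $q=x/T$ with probability $w$, and $q=1$ otherwise. For a constant $\kappa>0$, the prior $\D_\kappa$ first draws from $\D_0$ and then {\em marks} the arm with probability $\kappa/x$. A marked arm has $q=0$. We attach outcomes to steps. Let $B=|\{t:U_t<x/T\}|$, so that $\E[B]=x$ and $\E|B-x|\le\sqrt x$.

For $\D_0$, let $\pi_0$ try new arms until the first success and then keep that arm. It makes $O(1/w)$ failures in expectation before the first success, and at most $B$ afterwards. Hence
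\begin{equation}
\label{eq:pi0}
L^{\pi_0}\le x+o_P(x)\qquad\mbox{and}\qquad \E[L^{\pi_0}]\le x+o(x).
\end{equation}
For $\D_\kappa$, let $\pi_1$ move to a new arm after each failure. It never leaves a marked arm, so for all $y\ge0$,
\begin{equation}
\label{eq:pi1}
\Pr[L^{\pi_1}>y]\le(1-\kappa/x)^{y}\qquad\mbox{and}\qquad \E[L^{\pi_1}]\le x/\kappa.
\end{equation}

\noindent
{\bf The policy $A$.} Run $A$ under $\D_0$, and number the arms in the order of their first play. Let $L_0$ be the number of failures and $N$ the number of arms played. Put $s=\min(N,m)/x$. Call a played arm {\em exceptional} if it has $q=x/T$, or if $U_t<x/T$ at the step of its first play. Each new arm is exceptional with conditional probability at most $w+x/T$. So the number $X$ of exceptional arms among the first $\min(N,m)$ has $\E[X]\le m(w+x/T)=o(x)$.

Every step counted by $B$ is a failure. The first play of an arm that is not exceptional is a failure not counted by $B$. Thus
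\begin{equation}
\label{eq:L0}
L_0\ \ge\ B+xs-X.
\end{equation}
Now add independent marks, and let $L_\kappa$ be the number of failures of $A$ in the resulting run under $\D_\kappa$. Let $H$ be the index of the first marked arm. It is independent of the run under $\D_0$, and $\Pr[H>n]=(1-\kappa/x)^n$. The two runs agree until arm $H$ is played. In particular, $L_\kappa=L_0$ when $H>N$.

\medskip\noindent
{\bf Part (i).} We may assume $c\ge1$. Suppose that, along the sequence, $L^A\preceq cL^\pi$ for all priors and all $\pi$. By (\ref{eq:pi0}) and (\ref{eq:L0}), $\Pr[s>c-1+\epsilon]\to0$ for every $\epsilon>0$. Hence $N=xs$ with probability tending to $1$. Pass to a subsequence along which $s$ converges in distribution to a variable $\sigma$ with values in $[0,c-1]$. Let $s_0$ be the smallest point of the support of $\sigma$.

Fix $\kappa>0$ and $\epsilon\in(0,1)$, and let $y=(1+s_0-\epsilon)x$. By (\ref{eq:L0}), $\Pr[L_0>y]\to1$. Therefore
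\[
\Pr[L_\kappa>y]\ \ge\ \E\big[(1-\kappa/x)^N\,\mathbf 1\{L_0>y\}\big]\ \longrightarrow\ \E[e^{-\kappa\sigma}].
\]
By the assumed domination and (\ref{eq:pi1}), the left side is at most $e^{-\kappa(1+s_0-\epsilon)/c}$. Letting $\epsilon\to0$ gives
\[
\big(\E[e^{-\kappa\sigma}]\big)^{1/\kappa}\le e^{-(1+s_0)/c}.
\]
The variable $\sigma$ does not depend on $\kappa$, and the left side tends to $e^{-s_0}$ as $\kappa\to\infty$. So $(c-1)s_0\ge1$. Since $s_0\le c-1$, this forces $c\ge2$, a contradiction.

\medskip\noindent
{\bf Part (ii).} If $\E[s]\ge0.475$, then (\ref{eq:pi0}) and (\ref{eq:L0}) give a ratio of at least $1.475-o(1)$ under $\D_0$. Otherwise take $\kappa=3$ and $\rho=1-3/x$. Considering the cases $H>N$ and $H\le N$ separately, we have
\[
L_3\ \ge\ \min(H-1,xs)+B\cdot\mathbf 1\{H>N\}-X.
\]
Given $s$, the first term has mean $\frac x3\rho(1-\rho^{xs})$. Also $\rho^N\ge\rho^{xs}-\rho^m$, and $\rho^m\to0$. With Jensen's inequality this gives
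\[
\E[L_3]\ \ge\ \frac x3\big(1+2\,\E[\rho^{xs}]\big)-o(x)\ \ge\ \frac x3\big(1+2e^{-1.425}\big)-o(x).
\]
Since $1+2e^{-1.425}>1.48$ and $\OPT\le x/3$ by (\ref{eq:pi1}), the proof is complete.
\end{proof}

\section{Bandits with an Unknown Prior and Horizon}
\label{sec:any}
Without $T$ we cannot set a target. The policy in Figure~\ref{fig:ldr} compares the arms with each other instead, and lets its own failures decide when a new arm is admitted.

\begin{figure}[htbp]
\centerline{\framebox{\small
\begin{minipage}{5.8in}
{\bf Policy \Ldr:} At each step, let $\ell$ be the total number of failures so far.
\begin{enumerate}
\item The admitted arms are $1,\ldots,\lceil \ell/2\rceil+1$.
\item Play an admitted arm with the smallest rate $f_i/n_i$. An unplayed arm has rate $0$, and ties are broken by index.
\end{enumerate}
\end{minipage}}}
\caption{\label{fig:ldr} The policy for an unknown horizon.}
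\end{figure}

\begin{theorem}
\label{thm:any}
For every prior $\D$, every horizon $T$ and every policy $\pi$, the number $L$ of failures of \Ldr\ in the first $T$ steps satisfies $L\preceq\frac{16}5Y\preceq\frac{16}5L^\pi$.
\end{theorem}

A geometrically discounted sum of failures is a nonnegative combination of the failure counts at the different horizons. So \Ldr\ is also a $\frac{16}5$-approximation for the expected discounted number of failures, for all priors and all discount factors at once.

A safe arm now protects the policy only after it is admitted, so later arms must meet a stricter standard (Step 1). We then average these standards (Step 2).

\subsection{Step 1: Counting the Failures}
\begin{lemma}
\label{lem:count2}
Let $n\ge0$ be an integer. Put $m_1=n+1$, and $m_i=n+3-i$ for $2\le i\le n+1$. If some arm $i\le n+1$ is $m_i$-safe, then \Ldr\ makes at most $2n$ failures in $T$ steps.
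\end{lemma}

\begin{proof}
Number the failures in order of time. Failure $1$ is the first failure of arm $1$. An arm $h\ge2$ is admitted just after failure $2h-3$. By induction on $h$, it is then the only admitted arm of rate $0$. It is therefore played until its own first failure, which is failure $2h-2$. The remaining failures $3,5,7,\ldots$ are {\em repeats}, meaning failures of arms that have failed before.

Suppose that failure $2n+1$ occurs within $T$ steps, and consider the counts just after it. There have been $n$ repeats. Exactly $m_i-1$ of them came after arm $i$ was admitted. Let $e_h$ be the number of these $m_i-1$ repeats that belong to arm $h$.

Arm $i$ has had its first failure and is $m_i$-safe, so $e_i+1\le f_i<m_in_i/T$. Now let $h\ne i$ and $e_h\ge1$. Just before its last repeat, arm $h$ had at least $e_h$ failures. Its rate at that moment was at most the rate of arm $i$, which was less than $m_i/T$. Hence $e_h\le m_in_h/T$, and this also holds when $e_h=0$. Summing over all arms gives $m_i<m_i\sum_hn_h/T\le m_i$, a contradiction.
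\end{proof}

\subsection{Step 2: Averaging the Thresholds}
\begin{lemma}
\label{lem:harm}
Let $k\ge0$ be an integer and $n=\lfloor 8k/5\rfloor$. Then $\sum_{i=1}^{k+1}1/m_i\le1$.
\end{lemma}

\begin{proof}
For $k=0,1,2,3$ the sum equals $1$, $1$, $5/6$ and $59/60$. Let $k\ge4$. Convexity gives $1/m\le\int_{m-1/2}^{m+1/2}du/u$, and $n\ge(8k-4)/5$. So the sum is
\[
\frac1{n+1}+\sum_{m=n-k+2}^{n+1}\frac1m
\ \le\ \frac1{n+1}+\ln\frac{n+3/2}{n-k+3/2}
\ \le\ \frac5{8k+1}+\ln\frac{16k+7}{6k+7}.
\]
The last logarithm equals $\ln\frac83+\ln\big(1-\frac{35}{48k+56}\big)$. Hence the sum is at most
\[
\ln\frac83+\frac{245-40k}{(8k+1)(48k+56)}\ \le\ 0.981+\frac{85}{33\cdot248}\ <\ 1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $0\le k<T$, $j=k+1$ and $n=\lfloor8k/5\rfloor\ge k$. By Lemmas~\ref{lem:ballot} and~\ref{lem:count2}, the independence of the arms, and the inequality of arithmetic and geometric means,
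\[
\Pr[L>2n]\ \le\ \prod_{i=1}^{j}a_{m_i}\ \le\ \Big(\frac1j\sum_{i=1}^ja_{m_i}\Big)^j.
\]
The function $u\mapsto\E[\min(1,uF_1)]$ is concave and nondecreasing, and it equals $a_m$ at $u=1/m$. By Lemma~\ref{lem:harm}, the average of the $1/m_i$ is at most $1/j$. So the average of the $a_{m_i}$ is at most $a_j$, and
\[
\Pr[L>16k/5]\le a_j^j=\Pr[Y>k].
\]
For $k\ge T$ the left side is zero. Thus $L\preceq\frac{16}5Y$, and Lemma~\ref{lem:order} completes the proof.
\end{proof}

\appendix

\section{Finitely Many Arms with Arbitrary Means}
\label{app:finite}
Suppose that there are $K$ arms and that $(q_1,\ldots,q_K)$ is exchangeable. The main example is an arbitrary fixed vector in uniformly random order. In that case $\OPT$ is the cost of the best policy that knows the failure probabilities but not which arm has which.

We run our policies as follows. Whenever the policy asks for a new arm, we draw one of the $K$ arms uniformly, with replacement, and give this copy its own counts. Given the $q_i$, this is the infinite-armed problem whose prior is their empirical distribution.

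\begin{theorem}
\label{thm:finite}
For all $K$ and $T$ and every exchangeable $(q_1,\ldots,q_K)$, the expected number of failures is at most $4\,\OPT$ for \Thr, and at most $\frac{32}5\,\OPT$ for \Ldr.
\end{theorem}

\begin{proof}
Let $I_1,I_2,\ldots$ be the uniform draws, and let $\widetilde Z=\min_{n\ge1}(n-1+F_{I_n})$. Apply Theorems~\ref{thm:main} and~\ref{thm:any} and Lemma~\ref{lem:order} given the $q_i$. They bound the two expected costs by $2\,\E[\widetilde Z]$ and $\frac{16}5\E[\widetilde Z]$. Theorem~\ref{thm:dom} gives $\E[Z]\le\OPT$, where $Z=\min_{i\le K}(i-1+F_i)$. It remains to show that $\E[\widetilde Z]\le2\,\E[Z]$.

Let $\tau(1),\ldots,\tau(K)$ be the arms in order of first appearance in $I_1,I_2,\ldots$, and let $1=t_1<\cdots<t_K$ be the positions of these first appearances. The permutation $\tau$ is uniform, and $\tau$, $(t_i)$ and $(F_i)$ are independent. Let $i^*$ be the smallest minimizer of $i-1+F_{\tau(i)}$. The minimum has the distribution of $Z$. Put $d_i=\E[t_i-1]=\sum_{l=1}^{i-1}K/(K-l)$. Then
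\[
\E[\widetilde Z]\ \le\ \E[d_{i^*}]+\E[F_{\tau(i^*)}].
\]
For every $m\le K$, the inequality $(m-l)/(K-l)\le m/K$ gives
\[
\sum_{i=1}^md_i=\sum_{l=1}^{m-1}\frac{(m-l)K}{K-l}\ \le\ m(m-1)=\sum_{i=1}^m2(i-1).
\]
Moreover, $\Pr[i^*=i]$ is nonincreasing in $i$. Indeed, if $i^*=i+1$, then exchanging $\tau(i)$ and $\tau(i+1)$ lowers the minimum by $1$ and makes $i$ the unique minimizer, and this exchange is injective. So the law of $i^*$ is a mixture of uniform distributions on sets $\{1,\ldots,m\}$. Hence $\E[d_{i^*}]\le2\,\E[i^*-1]$, and $\E[\widetilde Z]\le2\,\E[Z]$ follows.
\end{proof}

\section{Example of Priors: Power Laws and Bounded Losses}
\label{app:example}
Suppose that each arm has a loss distribution on $[0,1]$, drawn independently from a common unknown prior, and let $q$ denote the mean loss of a random arm. After each play we toss a coin whose failure probability is the observed loss, and we report the coin to the policy. The policy then faces Bernoulli arms with the same means, and its expected total loss equals its expected number of failures.

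Let $\phi(y)=\E[(y-Tq)_+]$, and let $z$ be the unique solution of $\phi(z)=1$. For Bernoulli arms with a power-law prior, $z$ is asymptotic to $\OPT$~\cite{BP,CH}.

\begin{corollary}
For every prior and every $T$, the expected total loss is at most $2z$ for \Thr, and at most $\frac{16}5z$ for \Ldr.
\end{corollary}

\begin{proof}
It suffices to show that $\E[Y]\le z$. Jensen's inequality, applied given $q$, shows that $a_j\le\E[\min(1,Tq/j)]=1-\phi(j)/j$. So $a_j^j\le e^{-\phi(j)}$. The function $\phi$ is convex and nondecreasing with $\phi(0)=0$. Its right derivative $\lambda$ at $z$ is therefore at least $1/z$, and $\phi(y)\ge(1+\lambda(y-z))_+$. Hence
\[
\E[Y]=\sum_{j=1}^Ta_j^j\ \le\ \int_0^\infty e^{-\phi(y)}\,dy\ \le\ \Big(z-\frac1\lambda\Big)+\frac1\lambda=z. \qedhere
\]
\end{proof}

For example, suppose that $\Pr[q\le u]\ge\alpha u^\beta$ for all small $u$, where $\alpha,\beta>0$. Then $\phi(y)\ge\alpha y^{\beta+1}/((\beta+1)T^\beta)$ when $y/T$ is small, and so for large $T$,
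\[
z\ \le\ \Big(\frac{\beta+1}\alpha\Big)^{1/(\beta+1)}\,T^{\beta/(\beta+1)}.
\]
Thus \Ldr\ has expected loss $O(T^{\beta/(\beta+1)})$, with no logarithmic factor, although it knows none of $\alpha$, $\beta$ and $T$.

\end{document}
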